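\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\celsius}{$^\circ$C}

\begin{document}

\title{Analytical calculation of the effect of strain-dependent adatom
diffusion on the growth and coarsening of coherent islands in two
dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The effect of strain-dependent adatom diffusion on coherent islands is
determined for a two-dimensional surface, within small-slope elasticity.
It is governed by one dimensionless coupling $p$. For Ge on Si(001) at
600~\celsius, published first-principles energies give $p\approx-0.4$. We
prove that strain then accelerates every ripening mode of any island
array, but by less than 13\% for cones and 44\% for square pyramids at
least five base widths apart, although the adatom density and diffusivity
change locally by factors of 16 and 5. For $p>0$, one-dimensional models
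predict self-limiting growth at arbitrarily weak coupling. In two
dimensions there is a sharp threshold at $p=1$. Above it, the capture
coefficient of a square pyramid of size $R$ falls as $R^{-q}$ with
$q=\min\{p-1,(1-1/\sqrt2)p\}$, and for $p>\sqrt2$ it is set by the corners.
\end{abstract}

\maketitle

The coherent islands that form during Stranski-Krastanov growth
\cite{eaglesham} are useful as quantum dots only if their sizes are nearly
equal. Each island compresses the surface around it, and so changes the
binding energy $E_b$ and the diffusion barrier $E_a$ of the adatoms that
feed it. Whether this feedback narrows or broadens the size distribution,
and by how much, is a long-standing question.

Drucker \cite{drucker} included elastic effects on diffusion in the growth
rate of a coherent island. Chen and Washburn \cite{chen} and Barab\'asi
\cite{barabasi} argued that the strain at the island edge increasingly
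keeps adatoms away as the island grows. Penev, Kratzer and Scheffler
\cite{penev,kratzer} found from first principles that compression raises
the saddle-point energy $E_s=E_a+E_b$ of In on GaAs(001), and showed in a
one-dimensional model that this favors the smaller of two islands. Van de
Walle, Asta and Voorhees \cite{vdw} found the opposite sign for Ge on
Ge(001). In their calculation one percent of compression deepens the
binding site by 0.21~eV and raises the barrier by 0.12~eV. At
600~\celsius\ this means a 16-fold higher adatom density and a 5-fold lower
diffusivity, and their one-dimensional model gave a qualitative
acceleration of coarsening. Later work extended the first-principles data
\cite{huang1,huang2}. Mean-field capture theory has also been developed for
adatoms moving in a potential \cite{ovesson,venables,grima}.

These studies have not, to our knowledge, bounded the effect for an array
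on a two-dimensional surface, or established when it can make growth
self-limiting there. The present work does both, to all orders in the
strain coupling. The energies of Refs.~\onlinecite{penev} and
\onlinecite{vdw} are used as input and are not recomputed. What we improve
is the conclusion about island growth that follows from them.

The model is the two-dimensional form of that of Ref.~\onlinecite{vdw}.
Let $\beta=1/k_BT$, let $n_{\rm eq}\propto e^{-\beta E_b}$ be the
equilibrium adatom density and let $D\propto e^{-\beta E_a}$ be the
diffusivity. In terms of the activity $u=n/n_{\rm eq}$, the adatom current
is $-\sigma\nabla u$, where $\sigma=Dn_{\rm eq}\propto e^{-\beta E_s}$.
Prefactors are independent of strain, and diffusion is quasi-steady and
isotropic on the scale of many terraces. Local equilibrium fixes $u=u_i$ on
island $i$ and within an atomic distance $a$ of its base.

An island of height $h(\mathbf x)$, edge slope $s$ and compressive stress
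$\tau$ exerts a force density $-\tau\nabla h$ on the substrate.\cite{tersoff}
An isotropic half-space with Young's modulus $Y$ and Poisson ratio $\nu$
responds to a longitudinal surface force of wave number $k$ with compliance
$2(1-\nu^2)/Yk$. The strain $\epsilon=(\epsilon_{xx}+\epsilon_{yy})/2$,
measured from that of the flat wetting layer, is therefore
$(1-\nu^2)\tau kh/Y$ in Fourier space. Away from the origin the kernel of
$k$ is $-1/2\pi|\mathbf x|^3$. Outside the islands, then,
$\epsilon=-\eta\psi$, with $\eta=(1-\nu^2)\tau s/\pi Y$ and
\begin{equation}
\psi(\mathbf x)=\frac1{2s}\int
\frac{h(\mathbf x')\,d^2x'}{|\mathbf x-\mathbf x'|^3}>0 .
\label{psi}
\end{equation}
Writing the shift of the saddle-point energy as $-g\epsilon$ gives
\begin{equation}
\sigma=\sigma_0e^{-p\psi},\qquad p=\beta g\eta .
\label{sigma}
\end{equation}
Thus $p<0$ for Ge on Si and $p>0$ for InAs on GaAs. Note that $\psi$ is
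unchanged when the island and $\mathbf x$ are rescaled together.

Transport is described by the Dirichlet integral
\begin{equation}
\mathcal D[w]=\int\sigma|\nabla w|^2\,d^2x .
\end{equation}
For a periodic cell containing any number of islands, the minimum of
$\mathcal D$ subject to $w=u_i$ on island $i$ is a quadratic form
$\sum C_{ij}u_iu_j$. Without deposition, the number of atoms in island $i$
obeys $\dot N_i=-\sum_jC_{ij}u_j$. For a single island, the capture
coefficient $K$ is the minimum of $\mathcal D$ with $w=1$ on the island and
$w=0$ on a surrounding circle of radius $L$. It is the current per unit
activity difference.

Our analysis yields three results. First, let $p<0$ and let $C^0$ be the
matrix for $\sigma=\sigma_0$. Then, as quadratic forms,
\begin{equation}
C^0\le C\le\Gamma C^0 ,
\label{array}
\end{equation}
and every linear ripening rate is multiplied by a factor between 1 and
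$\Gamma$. The lower bound holds for all shapes and arrangements. The upper
bound holds for cones or regular pyramids of base inradius at most $R$,
arranged in any way with centers at least $2L$ apart, with
\begin{equation}
\Gamma=\frac{\ell\,\exp[7|p|\psi_c(bR/L)/b]}{\ell-\ln b-0.41|p|/b},
\quad \ell=\ln\frac L{R+a},
\label{Gamma}
\end{equation}
provided that the denominator is positive. Here $b$ is the ratio of
circumradius to inradius, and $\psi_c$ is given in Eq.~(\ref{cone}).

Second, for a cone of radius $R$, $K$ increases strictly with $R$ at all
values of $a$ and $L$ if and only if $p\le1$.

Third, consider a faceted island whose base $B$ is a convex polygon inside
a circle of radius $R$, with
$h=s\,{\rm dist}(\mathbf x,\partial B)$. This includes pyramids and
elongated huts. Let $\omega$ be the smallest interior angle of $B$, and put
\begin{equation}
\kappa=1-\cos(\omega/2),\qquad p_c=1/\cos(\omega/2).
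\end{equation}
For $L\ge3R$ and small $a/R$,
\begin{equation}
\sigma_0/K\asymp\ln(L/R)+W,
\label{facet}
\end{equation}
where
\begin{equation}
W=\begin{cases}
0,&p<1,\\
\ln(R/a),&p=1,\\
(R/a)^{p-1},&1<p<p_c,\\
(R/a)^{p-1}/\ln(R/a),&p=p_c,\\
(R/a)^{\kappa p},&p>p_c.
\end{cases}
\label{W}
\end{equation}
The symbols $\asymp$ and $\lesssim$ denote two-sided and one-sided bounds
with constants that depend only on $p$ and the shape. For $p>1$, large
islands therefore have $K\asymp\sigma_0(a/R)^q$ with
$q=\min\{p-1,\kappa p\}$, apart from the logarithm at $p_c$. For $p<1$ and
$a\to0$, $K$ increases strictly with $R$ at fixed $L$.

To derive these results, we begin with the strain around the cone
$h=s(R-r)$. In the plane $\nabla^2r^{-1}=r^{-3}$, so the Laplacian in
Eq.~(\ref{psi}) can be moved onto $h$, for which
$\nabla^2h/s=\delta(r'-R)-1/r'$ on $r'\le R$. The angular average of
$|\mathbf x-\mathbf x'|^{-1}$ is $r^{-1}\sum_{n\ge0}c_n^2(r'/r)^{2n}$, with
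$c_n=4^{-n}\binom{2n}{n}$. Hence $\psi=\psi_c(R/r)$, where
\begin{equation}
\psi_c(t)=\sum_{n\ge1}\alpha_nt^{2n+1},\qquad
\alpha_n=\frac{2n\pi c_n^2}{2n+1}.
\label{cone}
\end{equation}
The sequence $(n+\frac14)c_n^2$ increases to $1/\pi$, so
$\alpha_n<1/(n+\frac34)$. In particular $\alpha_n<1/2n+1/(2n+1)$, and
comparison of the series gives
\begin{equation}
\psi_c(t)<-\ln(1-t).
\label{logbound}
\end{equation}
Using $\alpha_1=\pi/6$ and
$(n+\frac34)(2n+1)>2(n+\frac18)(n+\frac98)$ for $n\ge2$, we also obtain
\begin{equation}
\int_0^1\psi_c\frac{dt}t=\sum_{n\ge1}\frac{\alpha_n}{2n+1}
<\frac\pi{18}+\frac4{17}<0.41 .
\label{c}
\end{equation}
In terms of the complete elliptic integral $\mathbf K$,
$\psi_c=2t\mathbf K(t)-2\int_0^t\mathbf K(t')dt'$. As $t\to1$, therefore,
\begin{equation}
\psi_c(t)+\ln(1-t)\to\ln8-4G\approx-1.58,
\label{edge}
\end{equation}
where $G$ is Catalan's constant.

We now prove the first result. For $p<0$, Eq.~(\ref{psi}) gives
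$\sigma\ge\sigma_0$ everywhere between the islands, and $C\ge C^0$ follows
from Rayleigh's monotonicity principle.\cite{doyle}

For the upper bound, draw a disk of radius $L$ about each center. These
disks are disjoint. An island of inradius $R_i$ lies under the cone of
radius $bR_i$ and slope $s/b$, so it contributes at most
$\psi_c(bR_i/r)/b$ to $\psi$ at distance $r>bR_i$. At most $(1+v)^2$
centers lie within a distance $vL$ of any point, and $\psi_c(t)/t^3$
increases with $t$. All islands farther than $L$ from a point thus
contribute together at most
\begin{equation}
\frac{\psi_c(bR/L)}b\int_1^\infty\frac{3(1+v)^2}{v^4}dv
=\frac{7\psi_c(bR/L)}b .
\end{equation}
This accounts for the exponential in Eq.~(\ref{Gamma}). It remains to treat
the strain of each island within its own disk.

Let $w_0$ be the minimizer for $\sigma=\sigma_0$ when each island is
replaced by the smaller disk of radius $R_i+a$. Its Dirichlet integral is
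at most $\sum C^0_{ij}u_iu_j$. Near island $i$, put $y=\ln[r/(R_i+a)]$, let
$y=\ell_i\ge\ell$ at $r=L$, and let $f_m$ be the Fourier coefficients of
$w_0-u_i$ on that circle. The annulus contributes
\begin{equation}
2\pi\sigma_0\sum_m|f_m|^2\,m\coth(m\ell_i)
\label{modes}
\end{equation}
to the Dirichlet integral of $w_0$, the $m=0$ factor being $1/\ell_i$.

Define $\rho(y)=0$ for $r<bR_i+a$ and
$\rho(y)=\exp[-|p|\psi_c(bR_i/r)/b]$ beyond. This function is
nondecreasing, and $\sigma_0/\rho$ bounds from above the mobility produced
by the island's own strain. Our trial function equals $w_0$ outside the
disks of radius $L$ and equals $u_i$ where $\rho=0$. In between, it is the
minimizer for the mobility $\sigma_0/\rho$. Its $m$th mode obeys
$(w_m'/\rho)'=m^2w_m/\rho$ and contributes
$2\pi\sigma_0|f_m|^2/Z(\ell_i)$, where $Z=\rho w_m/w_m'$ satisfies
\begin{equation}
Z'=\rho-m^2Z^2/\rho
\label{riccati}
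\end{equation}
and vanishes at $r=bR_i+a$. Put $\bar\rho(y)=y^{-1}\int_0^y\rho\,dy'$ and
$\Theta=\tanh(my)$. The function $Z_0=\bar\rho\,\Theta/m$ has the same
initial value. Since $\bar\rho\,'=(\rho-\bar\rho)/y$,
\begin{equation}
\rho-\frac{m^2Z_0^2}\rho-Z_0'
=(\rho-\bar\rho)\Big[1-\frac\Theta{my}+\frac{\bar\rho\,\Theta^2}\rho\Big].
\end{equation}
The right side is nonnegative, because $\bar\rho\le\rho$ and
$\Theta/my\le1$. Thus $Z_0$ is a subsolution of Eq.~(\ref{riccati}), and
$Z\ge Z_0$. For $m=0$, $Z=y\bar\rho$ exactly. Each term of
Eq.~(\ref{modes}) is therefore multiplied by at most $1/\bar\rho(\ell_i)$.
Finally, $1-e^{-x}\le x$ and Eq.~(\ref{c}) give
\begin{equation}
\ell_i\,\bar\rho(\ell_i)\ge\ell_i-\ln b-0.41|p|/b .
\end{equation}
Since $\ell_i\ge\ell$, this proves Eqs.~(\ref{array}) and (\ref{Gamma}).

To pass to ripening rates, perturb a stationary array, in which all $u_i$
are equal, at fixed positions and total mass. Because $C$ annihilates
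constant vectors, its own variation drops out and
$\delta\dot N=-CH\,\delta N$. Here $H_{ij}=\partial u_i/\partial N_j$ is
proportional to the Hessian of the free energy. It is symmetric, includes
the elastic interactions between islands, and does not depend on $\sigma$.
On the subspace $\sum\delta N_i=0$, $C$ is positive definite, and the rates
are the min-max values of
\begin{equation}
-\frac{\delta N\cdot H\,\delta N}{\delta N\cdot C^{-1}\delta N}.
\end{equation}
By Eq.~(\ref{array}), replacing $C^0$ by $C$ multiplies this quotient by a
factor between 1 and $\Gamma$. The same is then true of each rate, taken in
order (this is Ostrowski's argument \cite{ostrowski}). In particular, the
strain dependence of diffusion cannot stabilize an unstable mode.

The second result follows from the radial resistance integral familiar from
capture theory.\cite{ovesson,venables} With $t_a=R/(R+a)$,
\begin{equation}
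I\equiv\frac{2\pi\sigma_0}K=\int_{R/L}^{t_a}e^{p\psi_c(t)}\frac{dt}t ,
\label{I}
\end{equation}
and at fixed $a$ and $L$,
\begin{equation}
\frac{d\ln K}{d\ln R}
=\frac{e^{p\psi_c(R/L)}-(1-t_a)e^{p\psi_c(t_a)}}{I}.
\label{slope}
\end{equation}
For $p\le0$ the numerator is positive because $\psi_c(t_a)>\psi_c(R/L)$.
For $0<p\le1$ its first term exceeds 1, while its second is below 1 by
Eq.~(\ref{logbound}). For $p>1$, Eq.~(\ref{edge}) shows that the second
term grows as $e^{-1.58p}(R/a)^{p-1}$. At fixed $L/R$ the numerator is then
negative for large $R/a$, which completes the proof. The value $p=1$ is the
classical one at which a mobility vanishing as a power of the distance
makes a boundary inaccessible.\cite{feller} Equation~(\ref{logbound})
excludes any finite-size exception below it.

For the third result, set $R=\sigma_0=1$ and $\delta=a/R$. Let $z$ be the
distance from $\mathbf x$ to $B$. Let $r_v$ be the distance to the nearest
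vertex, whose angle is $\omega_v$, and put $\kappa_v=1-\cos(\omega_v/2)$.
We first show that, at bounded distances from $B$,
\begin{equation}
\psi=\kappa_v\ln(1/r_v)+\ln(r_v/z)+O(1).
\label{corner}
\end{equation}
Suppose that $B$ is a wedge of angle $\omega'$ out to a distance $r_1$ from
a boundary point $\mathbf x_0$, and that
$r_0=|\mathbf x-\mathbf x_0|<r_1/2$. In polar coordinates $(r',\theta)$
about $\mathbf x_0$, $h/s=r'\sin\min(\theta,\omega'-\theta)$. For
$r'>2r_0$ we have $|\mathbf x-\mathbf x'|^{-3}=r'^{-3}[1+O(r_0/r')]$. The
region $2r_0<r'<r_1$ therefore contributes
\begin{equation}
[1-\cos(\omega'/2)]\ln(r_1/r_0)+O(1)
\end{equation}
to Eq.~(\ref{psi}). If $r_v$ is small, apply this at the vertex, with
$r_0=r_v$ and $r_1\asymp1$. If $z/r_v$ is small, apply it also at the
nearest point of the edge, with $\omega'=\pi$, $r_0=z$ and
$r_1\asymp r_v$. Each remaining part of $B$ has diameter and height
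$O(\lambda)$ and lies at a distance $\gtrsim\lambda$ from $\mathbf x$, for
$\lambda=z$, $r_v$ or 1, so it contributes $O(1)$. This proves
Eq.~(\ref{corner}), which is equivalent to
\begin{equation}
\sigma\asymp z^p\,r_v^{-(1-\kappa_v)p}.
\label{weight}
\end{equation}
For $p>0$ the barrier is thus weaker at a corner than along an edge.

We take $3\le L\le6$ at first and use Rayleigh's method of shorting and
cutting.\cite{doyle} Trial functions of $z$ alone give
$1/K\ge\int_\delta^{1/2}dz/P(z)$, where $P(z)$ is the integral of $\sigma$
along the curve at distance $z$ from $B$. By Eq.~(\ref{weight}),
\begin{equation}
P(z)\asymp z^p\int_z^1r^{-p/p_c}\,dr ,
\end{equation}
since the sharpest vertex dominates when $p>0$ and no vertex matters when
$p\le0$. This is of order $z^p$, $z^p\ln(1/z)$ or $z^{1+\kappa p}$ for
$p<p_c$, $p=p_c$ or $p>p_c$, respectively. Integration gives
$1/K\gtrsim1+W$ in all five cases.

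For the opposite bound we keep in $\mathcal D$ only the derivative along a
family of disjoint rays from the island to the outer circle. By the
Cauchy-Schwarz inequality, $K$ is at least the integral of their inverse
resistances. For $p<p_c$, take the normals to the middle third of one edge.
Each has resistance of order $1+\int_\delta^1z^{-p}dz\asymp1+W$. For
$p>p_c$, take the fan of normals at the sharpest vertex. It has opening
$\pi-\omega$, and $z=r_v$ within it. The resistance for unit angle is
$\int_\delta^Ldr/(r\sigma)\asymp\delta^{-\kappa p}=W$.

For $p=p_c$, take the normals that leave an adjacent edge at a distance
$\xi$ from that vertex. On them $1/\sigma\lesssim z^{-p}(\xi+z)$, so their
resistance is
\begin{equation}
\lesssim\xi\delta^{1-p}+\int_\delta^Lz^{1-p}dz .
\end{equation}
The first term dominates if $\xi>\delta^\gamma$, with
$\gamma=\frac12\min(1,p-1)$. Integrating over these rays gives
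$K\gtrsim\delta^{p-1}\ln(1/\delta)=1/W$. Hence $1/K\asymp1+W$ for all $p$.

To extend this to larger $L$, note that $\sigma\asymp1$ for $r\ge3$.
Shorting the circle $r=L$ gives
\begin{equation}
\frac1{K(L')}-\frac1{K(L)}\gtrsim\ln\frac{L'}L,\qquad L'>L\ge3,
\label{series}
\end{equation}
which supplies the lower bound in Eq.~(\ref{facet}). Conversely, let $w$ be
the minimizer for $L>6$, and let $\bar w$ be its mean over $3<r<6$. The
Cauchy-Schwarz inequality along radii gives $\bar w^2\lesssim K(L)\ln L$.
Let $\chi$ be a smooth cutoff that equals 1 for $r\le3$ and 0 for $r\ge6$.
By the Poincar\'e inequality on the annulus,
$\mathcal D[\bar w+\chi(w-\bar w)]\lesssim K(L)$, and therefore
$(1-\bar w)^2K(6)\lesssim K(L)$. Since $\bar w^2+(1-\bar w)^2\ge\frac12$,
we obtain $1/K(L)\lesssim\ln L+1/K(6)$, which proves Eq.~(\ref{facet}).

For $p<1$, $K$ decreases to a positive limit as $a\to0$. That limit depends
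only on $L/R$, and by Eq.~(\ref{series}) it increases strictly with $R$.
This completes the proof of the third result.

We can now quantify the effect for Ge on Si(001). The energies of
Ref.~\onlinecite{vdw} give $g=-9$~eV. With equal elastic constants in film
and substrate, $\eta=(1+\nu)fs/\pi$, where $f$ is the misfit. For $f=0.04$,
$\nu=0.28$ and $\{105\}$ facets ($s=0.2$), we find $\eta=0.33\%$, and
$p=-0.39$ at 600~\celsius. The lower stiffness of Ge only reduces $|p|$.

Take $|p|=0.4$ and $L=5(R+a)$, which corresponds to 10~nm islands a little
over 50~nm apart. Equation~(\ref{Gamma}) gives $\Gamma<1.13$ for cones and
$\Gamma<1.44$ for square pyramids ($b=\sqrt2$). The second figure is
conservative, since most of it comes from the term $\ln b$, which is present
even at $p=0$. Doubling the coupling still leaves $\Gamma<1.29$ for cones.
In both geometries $\Gamma\to1$ for dilute arrays. The effect is small for
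two reasons. Only the product of density and diffusivity enters transport,
and the strongly compressed ring holds a small part of the resistance
between islands.

To examine growth under deposition, we repeat the two-island test of
Refs.~\onlinecite{penev} and \onlinecite{vdw}, using the standard mean-field
closure.\cite{chakraverty} Each island exchanges atoms with a common
reservoir at distance $L$, so that $F_i=K_i(u_\infty-u_i)$, and the two
share a total supply $F_1+F_2=\Phi$. Eliminating $u_\infty$, the flux
asymmetry $F=(F_2-F_1)/2\Phi$ is
\begin{equation}
F=-\frac{K_1K_2}{K_1+K_2}\,\frac{u_2-u_1}\Phi+\frac{K_2-K_1}{2(K_1+K_2)} .
\label{F}
\end{equation}
This replaces Eq.~(1) of Ref.~\onlinecite{vdw}. Let island 2 be the larger.
Capillarity makes the first term positive, and rapid deposition suppresses
it. The larger island can therefore receive less material than the smaller
only if $K$ decreases with $R$.

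In one dimension the second term of the corresponding equation has the sign
of $-p$, however weak the coupling, because a strained zone of width
proportional to $R$ adds a resistance proportional to $R$. In two
dimensions the perimeter grows in the same proportion, and the added
resistance is independent of size unless the edge singularity dominates it.
Cones with $p\le1$ consequently have $F>0$ at every size and deposition
rate. Their relative size difference may still shrink as both grow, but the
smaller never gains volume on the larger.

For Ge the second term is present even without strain, and strain only
rescales it. When $p<0$, the numerator in Eq.~(\ref{slope}) lies between
$t_ae^{p\psi_c(R/L)}$ and 1, and $I$ lies between $\ell-0.41|p|$ and
$\ell e^{p\psi_c(R/L)}$. For nearly equal cones the term thus exceeds its
unstrained value by a factor between 1 and
$(1+a/R)\,\ell/(\ell-0.41|p|)$.

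For $p>1$, large islands do equalize at sufficiently high $\Phi$, and
annealing is slowed. With a capillary activity difference proportional to
$1/R$, the time needed to exchange the $\propto R^3$ atoms of an island
scales as $R^4/K\propto R^{4+q}$. Self-similar coarsening, if it occurs,
then has the temperature-dependent exponent $1/(4+q)$ in place of the usual
$1/4$, up to logarithms.\cite{chakraverty} (Strain-dependent scaling
exponents were found earlier for submonolayer islands with size-dependent
detachment rates.\cite{ratsch})

As an estimate for InAs on GaAs, the slopes of $E_b$ and $E_a$ at small
strain in Ref.~\onlinecite{penev} give $g\approx3.8+2.0=5.8$~eV. With
$\tau\approx5.3$~GPa, $Y\approx85$~GPa and $\nu\approx0.31$, we obtain
$p\approx1.7s$ at 450~\celsius. The threshold requires $s\gtrsim0.6$, where
small-slope elasticity is no longer reliable. The equalization predicted
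for wire-like islands therefore does not carry over to shallow InAs dots.

These conclusions rest on the model stated at the outset, which omits
intermixing, changes of reconstruction, barriers to facet growth and any
coupling to shear strain. Equation~(\ref{F}) also omits direct impingement,
which favors the larger island. Some of the other assumptions can be
relaxed. The lower bound in Eq.~(\ref{array}) needs only that compression
lower $E_s$, and the upper bound needs only that it do so by at most
$|g\epsilon|$. Both therefore allow a nonlinear strain dependence such as
that reported in Ref.~\onlinecite{vdw}. A constant diffusion anisotropy
leaves the lower bound intact and changes only the constants in
Eq.~(\ref{facet}). The power laws in Eq.~(\ref{W}) do require linear
response up to the edge strain, which is of order $\eta\ln(R/a)$.

In summary, we have determined how strain-dependent adatom diffusion acts on
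coherent islands on a two-dimensional surface. For Ge on Si(001), the
acceleration of coarsening suggested by a one-dimensional model holds for
every ripening mode of every array. It is, however, below 13\% for cones and
44\% for square pyramids five base widths apart, and it vanishes for dilute
arrays. For the opposite sign of the coupling, self-limiting growth has a
sharp threshold at $p=1$. Beyond it the capture coefficient decays as a
power of the size, with an exponent set first by the island edges and then
by the sharpest corner.

\begin{thebibliography}{99}
\bibitem{eaglesham} D. J. Eaglesham and M. Cerullo, Phys. Rev. Lett.
\textbf{64}, 1943 (1990).
\bibitem{drucker} J. Drucker, Phys. Rev. B \textbf{48}, 18203 (1993).
\bibitem{chen} Y. Chen and J. Washburn, Phys. Rev. Lett. \textbf{77}, 4046
(1996).
\bibitem{barabasi} A.-L. Barab\'asi, Appl. Phys. Lett. \textbf{70}, 2565
(1997).
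\bibitem{penev} E. Penev, P. Kratzer, and M. Scheffler, Phys. Rev. B
\textbf{64}, 085401 (2001).
\bibitem{kratzer} P. Kratzer, E. Penev, and M. Scheffler, Appl. Phys. A
\textbf{75}, 79 (2002).
\bibitem{vdw} A. van de Walle, M. Asta, and P. W. Voorhees, Phys. Rev. B
\textbf{67}, 041308(R) (2003).
\bibitem{huang1} L. Huang, F. Liu, and X. G. Gong, Phys. Rev. B
\textbf{70}, 155320 (2004).
\bibitem{huang2} L. Huang, G.-H. Lu, F. Liu, and X. G. Gong, Surf. Sci.
\textbf{601}, 3067 (2007).
\bibitem{ovesson} S. Ovesson, Phys. Rev. Lett. \textbf{88}, 116102 (2002).
\bibitem{venables} J. A. Venables and H. Brune, Phys. Rev. B \textbf{66},
195404 (2002).
\bibitem{grima} R. Grima, J. DeGraffenreid, and J. A. Venables, Phys. Rev.
B \textbf{76}, 233405 (2007).
\bibitem{tersoff} J. Tersoff and R. M. Tromp, Phys. Rev. Lett. \textbf{70},
2782 (1993).
\bibitem{doyle} P. G. Doyle and J. L. Snell, \emph{Random Walks and
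Electric Networks} (Mathematical Association of America, Washington, 1984).
\bibitem{ostrowski} A. M. Ostrowski, Proc. Natl. Acad. Sci. USA
\textbf{45}, 740 (1959).
\bibitem{feller} W. Feller, Ann. Math. \textbf{55}, 468 (1952).
\bibitem{chakraverty} B. K. Chakraverty, J. Phys. Chem. Solids \textbf{28},
2401 (1967).
\bibitem{ratsch} C. Ratsch, A. Zangwill, and P. \v{S}milauer, Surf. Sci.
\textbf{314}, L937 (1994).
\end{thebibliography}

\end{document}
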